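\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4wide,hyperref}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Exp}{\mathrm{Exp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Exit point bounds via a reversal identity]{Exit point bounds in exponential last-passage percolation via a reversal identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the cubic-exponential upper and lower bounds of Emrah, Janjigian and Sepp\"al\"ainen for the point where a geodesic of exponential last-passage percolation leaves a down-right path. A half turn of the array of passage times exchanges the two boundary parameters, up to an explicit density. This change of variables gives a Gaussian bound for the first step of the geodesic in the shock regime. Both exit point bounds follow by comparison with that regime, with explicit constants. We also correct the parameter range in the original statement of the upper bound.
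\end{abstract}

\maketitle

\section{Introduction}

\subsection{Purpose of this note}

In increment-stationary exponential last-passage percolation (LPP), follow a geodesic backward for about $N$ steps until it meets a given down-right path. It misses the point predicted by the characteristic direction by more than $sN^{2/3}$ with probability between $e^{-Cs^3}$ and $e^{-cs^3}$. These two bounds are the main results of Emrah, Janjigian and Sepp\"al\"ainen \cite[Theorems 3.1 and 3.4]{EJS}. They hold for every down-right path and also for suitable non-stationary boundary rates.

We prove both bounds in this generality, as Theorems \ref{TUB} and \ref{TLB}. The proof starts from the definition of the model and assumes no result about LPP, not even stationarity. Our statements differ from the originals in one respect. As printed, the upper bound in \cite{EJS} fails when $s$ exceeds a large multiple of $N^{1/3}$ and a boundary rate tends to zero. Theorem \ref{TUB} excludes this case, and Remark \ref{RRange} gives the counterexample.

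\subsection{Overview of the method}

Let the weights have rate $w$ on the horizontal axis and rate $1-z$ on the vertical axis. The model is stationary when $w=z$, and $w<z$ is the shock regime. The argument has three steps.

First, we write down the joint density of the passage times in a rectangle and rotate the rectangle by a half turn. The outcome is Proposition \ref{PRev}, an identity between the models with parameters $(w,z)$ and $(z,w)$ that keeps track of the position of the geodesic.

Second, we apply the identity twice and obtain a bound in the shock regime. If the endpoint is at distance about $N$ from the origin and about $d$ from the shock line, the geodesic takes the unlikely first step with probability at most $\exp\{-2(z-w)d^2/N\}$.

Third, we compare the stationary model with a shock model in which $z-w$ is of order $d/N$. For the upper bound, we lower $w$ so that the shock line moves partway toward the endpoint, and use monotonicity. For the lower bound, we lower $w$ until the line has passed the endpoint, so that the unlikely step becomes likely. Only the first $O(d)$ horizontal weights matter for this, and changing their rate costs $\exp\{-O(d(z-w)^2)\}$. Both exponents are of order $d^3/N^2$.

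\subsection{Related literature}

Polynomial exit point bounds were proved by Cator and Groeneboom \cite{CG} and by Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS}. For exits from the axes, the cubic-exponential upper bound appeared in \cite{EJS20}, and independently in \cite{Bha} with random matrix inputs. The corresponding lower bound is in \cite{SS}. The method of \cite{EJS20,EJS} rests on a moment generating function identity of Rains \cite{Rai}, and Landon and Sosoe \cite{LS} carried it over to polymers and interacting diffusions.

Several ideas below come from these works. From \cite{EJS} we take the reduction to first step probabilities, and the observation that the vertical rate may be changed freely once the first step is horizontal. The rotation is the time reversal used in the stationary case in \cite{CG,BCS}, where it turns the geodesic into a second class particle or a competition interface. The monotonicity of increments in Lemma \ref{LChain}(b) is standard; see \cite{BCS,Sep}. Lower bounds by a change of measure on a stretch of the boundary go back to Bal\'azs and Sepp\"al\"ainen \cite{BS}; see also \cite{Sep,SS}. The Gaussian limit of the shock position is classical \cite{FF,FMP}. Our contribution is to use the reversal with two different parameters, which gives a shock estimate that stays effective as $z-w\to0$.

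This shortens the proof in \cite{EJS} as follows.
\begin{itemize}
\item One change of variables replaces three ingredients: stationarity from Burke's theorem, Rains' identity, and the shift identity for exit points \cite[Proposition 2.1, Lemma 5.4]{EJS}.
\item The upper bound needs no Cauchy--Schwarz step, no Taylor estimates and no estimates for the characteristic parameter \cite[Lemmas 5.1, 5.5, C.2]{EJS}. The path-crossing argument of \cite[Lemma A.1]{EJS} is not needed either.
\item The lower bound in \cite{EJS} builds an environment with mixed rates on both axes. This creates an error term, which must be made smaller than the exponentially small main term. Here only one axis is changed and there is no error term.
\end{itemize}

\subsection{Organization of the paper}

Section \ref{SModel} sets up the model and proves the reversal identity. Section \ref{SMain} states the bounds, and Section \ref{SPf} proves them.

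\subsection*{Notation and conventions}

Write $e_1=(1,0)$, $e_2=(0,1)$, and $|x|=x_1+x_2$ for $x\in\bbZ_{\ge0}^2$. The relations $x\le y$ and $x<y$ are required to hold in both coordinates. Set $[u,v]=\{x\in\bbZ^2:u\le x\le v\}$ and $(u,v]=\{x\in\bbZ^2:u<x\le v\}$. The exponential distribution with rate $\lambda$ is $\Exp(\lambda)$, and $a^\pm=\max\{\pm a,0\}$.

\section{Exit points and the reversal identity}\label{SModel}

\subsection{Last-passage times and geodesics}

Let $w>0$ and $z<1$. Under $\P^{w,z}$ the weights $\omega(x)$, $x\in\bbZ_{\ge0}^2$, are independent, with $\omega(0)=0$ and
\[
\omega(i,0)\sim\Exp(w),\qquad \omega(0,j)\sim\Exp(1-z),\qquad \omega(i,j)\sim\Exp(1)\qquad\text{for } i,j\ge1.
\]
Expectation is $\E^{w,z}$, and $\P^z=\P^{z,z}$. We couple different parameters by dividing one array of $\Exp(1)$ variables by the rates.

An up-right path takes steps $e_1$ and $e_2$. Let $G(v)$ be the largest total weight of an up-right path from $0$ to $v$. We discard the null event on which two distinct paths have equal weight. The maximizing path is then unique, and is called the \emph{geodesic} $\pi^v$. We have
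\begin{equation}\label{ERec}
G(x)=\omega(x)+\max\{G(x-e_1),G(x-e_2)\}\qquad\text{for } x>0 .
\end{equation}
\emph{Transposition} means exchanging the two coordinates. It carries $\P^{w,z}$ to $\P^{1-z,1-w}$.

\subsection{Exit points from down-right paths}

Let $\nu=(\nu_1,\dots,\nu_\ell)$ be a path in $\bbZ_{\ge0}^2$ with steps $e_1$ and $-e_2$, and fix a \emph{base vertex} $\nu_b$. Let $V_\nu$ be the set of $v$ such that $v\ge\nu_r$ for some $r$, and $v$ is neither higher than $\nu_1$ nor farther right than $\nu_\ell$. Every up-right path from $0$ to $v\in V_\nu$ meets $\nu$. The signed \emph{exit point} $Z=Z_{\nu,b}(v)$ is the integer for which $\nu_{b+Z}$ is the last vertex of $\pi^v$ on $\nu$. The exit points of \cite{EJS} are $Z^+$ and $Z^-$.

We study $Z$ through the events
\[
H_{u,v}=\{\pi^v\text{ meets }Q_u\},\qquad\text{where } Q_u=\{x:x_1>u_1,\ x_2\le u_2\}.
\]
Note that $H_{u,v}$ is empty if $u_1\ge v_1$. The event $H_v=H_{0,v}$ says that the first step of $\pi^v$ is horizontal.

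\begin{lem}\label{LExit}
If $v\in V_\nu\smallsetminus\nu$ and $u=\nu_{b+k}$, then $\{Z>k\}\subset H_{u,v}\subset\{Z\ge k\}$.
\end{lem}

\begin{proof}
Let $x=\nu_{b+Z}$ and suppose $Z>k$. Either $x\in Q_u$, or $\nu$ descends vertically from $u$ to $x$. In the second case $x+e_2\in\nu$, so the vertex of $\pi^v$ after $x$ is $x+e_1\in Q_u$. This gives the first inclusion. In the same way, $Z<k$ forces $\pi^v$ to meet $\{x:x_1\le u_1,\ x_2>u_2\}$. No up-right path meets both this set and $Q_u$.
\end{proof}

\subsection{Marked sites and chains}

Call a site $x>0$ \emph{marked} if $G(x-e_2)>G(x-e_1)$. By \eqref{ERec}, a geodesic traced backward steps down at marked sites and left at the other sites $x>0$. A \emph{chain} in a rectangle is a choice of one marked site in each row, such that the first coordinates are nondecreasing from the bottom row to the top row.

\begin{lem}\label{LChain}
Let $0\le u<v$.
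\begin{enumerate}[\normalfont(a)]
\item $H_{u,v}$ occurs if and only if $(u,v]$ has a chain.
\item $\P^{w,z}(H_{u,v})$ is nonincreasing in $w>0$ and in $z<1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The event $H_{u,v}$ says that the backward geodesic from $v$ leaves $(u,v]$ through the bottom. If it does, the sites of $(u,v]$ at which it steps down form a chain. Conversely, fix a chain. The backward geodesic starts weakly to the right of the chain's site in the top row. It steps down on reaching that site at the latest, so it enters the next row weakly to the right of the chain's site there. Continuing in this way, it leaves through the bottom.

(b) Let $I(x)=G(x)-G(x-e_1)$ and $J(x)=G(x)-G(x-e_2)$. For $x>0$ put $\Delta(x)=I(x-e_2)-J(x-e_1)$. Then $x$ is marked exactly when $\Delta(x)>0$, and \eqref{ERec} reads
\[
I(x)=\omega(x)+\Delta(x)^+,\qquad J(x)=\omega(x)+\Delta(x)^- .
\]
Raising $w$ lowers $I$ on the horizontal axis, and raising $z$ raises $J$ on the vertical axis. By induction on $|x|$, every $I(x)$ and $\Delta(x)$ weakly decreases and every $J(x)$ weakly increases. So the set of marked sites can only shrink, and (a) applies.
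\end{proof}

\subsection{The reversal identity}

\begin{prop}\label{PRev}
Let $0\le u<v=(m,n)$ and $w,z\in(0,1)$. With $\phi(t)=t^m(1-t)^{-n}$,
\begin{equation}\label{ERev}
\P^{w,z}(H_{u,v})=\frac{\phi(w)}{\phi(z)}\,\E^{z,w}\big[e^{(z-w)G(v)};H_{v-u}\big],
\qquad
1=\frac{\phi(w)}{\phi(z)}\,\E^{z,w}\big[e^{(z-w)G(v)}\big].
\end{equation}
In particular,
\begin{equation}\label{EShift}
\P^z(H_{u,v})=\P^z(H_{v-u}).
\end{equation}
\end{prop}

\begin{proof}
The restriction of $G$ to $[0,v]$ ranges over the cone of arrays $g$ that vanish at $0$ and increase strictly in each coordinate. By \eqref{ERec}, the map from $g$ to the weights is piecewise linear and triangular with unit diagonal. Hence, under $\P^{w,z}$, the Lebesgue density of $G$ on this cone is
\[
f^{w,z}(g)=w^m(1-z)^n\exp\{-w\,g(m,0)-(1-z)\,g(0,n)-B(g)\},
\]
where
\[
B(g)=\sum_{x\in(0,v]}\big[g(x)-\max\{g(x-e_1),g(x-e_2)\}\big].
\]

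Define $g^*(y)=g(v)-g(v-y)$. This is a linear involution of the cone, so it preserves Lebesgue measure. It satisfies
\[
g^*(v)=g(v),\qquad g^*(m,0)=g(v)-g(0,n),\qquad g^*(0,n)=g(v)-g(m,0).
\]
Let $x,y\in(0,v]$ be related by the half turn $y=v+e_1+e_2-x$. The term of $B(g^*)$ indexed by $y$ is $\min\{g(x-e_1),g(x-e_2)\}-g(x-e_1-e_2)$. Therefore $B(g)-B(g^*)$ telescopes:
\begin{align*}
B(g)-B(g^*)&=\sum_{x\in(0,v]}\big[g(x)-g(x-e_1)-g(x-e_2)+g(x-e_1-e_2)\big]\\
&=g(v)-g(m,0)-g(0,n).
\end{align*}
Substituting into the density gives
\begin{equation}\label{EDens}
f^{w,z}(g)=\frac{\phi(w)}{\phi(z)}\,e^{(z-w)g^*(v)}f^{z,w}(g^*).
\end{equation}
Integration over the whole cone proves the second identity in \eqref{ERev}.

Next, $g^*(y-e_2)-g^*(y-e_1)=g(x-e_2)-g(x-e_1)$, so $y$ is marked for $g^*$ exactly when $x$ is marked for $g$. The half turn maps $(u,v]$ onto $(0,v-u]$, and it maps chains to chains. By Lemma \ref{LChain}(a), $g\in H_{u,v}$ if and only if $g^*\in H_{v-u}$. Integration of \eqref{EDens} over this set proves the first identity.
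\end{proof}

\begin{rem}
The second identity in \eqref{ERev} is that of Rains \cite{Rai}, and \eqref{EShift} is a form of \cite[Lemma A.2]{Sep}. The extra information that we use is the first identity with $w\ne z$.
\end{rem}

\section{Main bounds for exit points}\label{SMain}

Both theorems have the following setting. Fix $\delta\in(0,1]$ and put $\kappa=\sqrt\delta/4$. Let $m,n$ be positive integers with $m\ge\delta n$ and $n\ge\delta m$, and write
\[
N=m+n,\qquad \zeta=\frac{\sqrt m}{\sqrt m+\sqrt n}\in[2\kappa,1-2\kappa].
\]
Let $\nu$ be any down-right path in $\bbZ_{\ge0}^2$, with a base vertex $\nu_b$ such that $y=\nu_b+(m,n)\in V_\nu$. Note that $y\notin\nu$. Let $Z=Z_{\nu,b}(y)$, $w>0$ and $z<1$.

\subsection{Upper bounds}

\begin{thm}\label{TUB}
Let $\epsilon_0=\kappa^2/8$, $c_0=2^{-10}\kappa^6$ and $s\ge N^{-2/3}$.
\begin{enumerate}[\normalfont(a)]
\item If $\min\{w,z\}\ge\max\{\zeta-\epsilon_0sN^{-1/3},\kappa\}$, then
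\[
\P^{w,z}\{Z>sN^{2/3}\}\le\exp\{-c_0\min\{s^3,N\}\}.
\]
\item If $\max\{w,z\}\le\min\{\zeta+\epsilon_0sN^{-1/3},1-\kappa\}$, then
\[
\P^{w,z}\{Z<-sN^{2/3}\}\le\exp\{-c_0\min\{s^3,N\}\}.
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{RRange}
The cutoffs $\kappa$ and $1-\kappa$ do not appear in \cite[Theorem 3.1]{EJS}. They impose no condition when $s\le 8N^{1/3}/\kappa$. For larger $s$ the events are empty unless $\ell>8N/\kappa$. So the cutoffs can be dropped for all $s$ when $\ell\le 8N/\kappa$, which covers exits from the axes \cite[Corollary 3.2]{EJS}. Also, $\kappa$ can be made as small as desired by decreasing $\delta$.

Without any cutoff the statement is false, whatever the constants $\epsilon_0,c_0>0$ and however large $m$ and $n$ are. Take $s\ge\max\{1,N^{1/3}/\epsilon_0\}$, so that every $w=z\in(0,1)$ exceeds $\zeta-\epsilon_0sN^{-1/3}$. Pick an integer $j>sN^{2/3}$, and let $\nu$ run along the axes from $(0,n+j)$ to $(m,0)$ with base vertex $(0,j)$. If the first step of the geodesic is horizontal, then $Z>j$. The probability of this tends to $1$ as $w=z\downarrow0$, because $\omega(e_1)\to\infty$.
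\end{rem}

\subsection{Upper bounds for the first step}

For any $v=(m,n)>0$ and $w,z\in(0,1)$, define
\[
d_{w,z}(v)=nwz-m(1-w)(1-z),\qquad d_z=d_{z,z}.
\]
The line $d_z=0$ is the characteristic of the stationary model, and $d_\zeta(m,n)=0$. For $w<z$, the line $d_{w,z}=0$ is the shock line. The function $d_{w,z}$ is symmetric in $w$ and $z$, and satisfies
\begin{align}
\partial_w d_{w,z}(v)&=nz+m(1-z),\qquad 0<\partial_w d_{w,z}(v)\le|v|,\label{EDpar}\\
d_z(m-p,n+q)&=d_z(m,n)+p(1-z)^2+qz^2.\label{EDpos}
\end{align}
The next proposition holds for all endpoints, with no restriction on size or direction.

\begin{prop}\label{PUB}
Let $v>0$ and $0<w<z<1$.
\begin{enumerate}[\normalfont(a)]
\item The quantity $\exp\{-2(z-w)\,d_{w,z}(v)^2/|v|\}$ is an upper bound for $\P^{w,z}(H_v)$ if $d_{w,z}(v)>0$, and for $\P^{w,z}(H_v^c)$ if $d_{w,z}(v)<0$.
\item If $d_z(v)>0$, then $\P^z(H_v)\le\exp\{-d_z(v)^3/(4|v|^2)\}$.
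\end{enumerate}
\end{prop}

\subsection{Lower bounds}

\begin{thm}\label{TLB}
Fix $\epsilon>0$ and $K\ge0$. There are positive constants $c_1=c_1(\delta,K)$, $C_0=C_0(\delta,\epsilon,K)$ and $N_0=N_0(\delta,\epsilon)$ such that the following hold for $m,n\ge N_0$ and $s\in[\epsilon,c_1N^{1/3}]$.
\begin{enumerate}[\normalfont(a)]
\item If $\max\{w,z\}\le\zeta+KsN^{-1/3}$, then $\P^{w,z}\{Z>sN^{2/3}\}\ge\exp\{-C_0s^3\}$.
\item If $\min\{w,z\}\ge\zeta-KsN^{-1/3}$, then $\P^{w,z}\{Z<-sN^{2/3}\}\ge\exp\{-C_0s^3\}$.
\end{enumerate}
\end{thm}

\subsection{A lower bound for the first step}

Theorem \ref{TLB} will follow from a counterpart of Proposition \ref{PUB}(b).

\begin{prop}\label{PLB}
Let $z\in[\kappa,1-\kappa]$ and $v>0$. Suppose that $D=\max\{|d_z(v)|,2|v|^{2/3}\}$ is at most $\kappa^2|v|/8$. Then
\[
\P^z(H_v)\ge\exp\{-57\kappa^{-7}D^3/|v|^2\}.
\]
\end{prop}

\section{Proofs of the bounds}\label{SPf}

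Transposition, with $\nu$ read in the opposite order, replaces $Z$ by $-Z$ and $\zeta$ by $1-\zeta$. It therefore suffices to prove part (a) of each theorem.

\subsection{Proof of the upper bounds for the first step}

\begin{proof}[Proof of Proposition \ref{PUB}]
(a) Write $v=(m,n)$, $d=d_{w,z}(v)$ and $\lambda=z-w$. Transposition preserves $\lambda$, changes the sign of $d$, and exchanges the two possible first steps. So assume $d>0$. Let $0<h<w$, and put $w'=w-h$ and $z'=z-h$.

On $H_v$, the passage time $G(v)$ equals the largest weight $A$ of a path to $v$ whose first step is horizontal. The variable $A$ does not involve the vertical axis, it increases when the horizontal rate is lowered, and it never exceeds $G(v)$. Hence
\[
\E^{z,w}\big[e^{\lambda G(v)};H_v\big]\le\E^{z,w}\big[e^{\lambda A}\big]\le\E^{z',w'}\big[e^{\lambda G(v)}\big].
\]
Since $z'-w'=\lambda$, both ends of this inequality are given by \eqref{ERev}. We obtain
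\begin{equation}\label{EProd}
\P^{w,z}(H_v)\le\frac{\phi(w)\phi(z')}{\phi(z)\phi(w')}
=\Big(1+\frac{\lambda h}{w'z}\Big)^m\Big(1-\frac{\lambda h}{(1-w)(1-z')}\Big)^n .
\end{equation}
Choose $h=d/(4|v|)$, which is less than $w$ because $d\le nw$. By \eqref{EDpar}, $d_{w',z'}(v)\ge d-2h|v|=d/2$. Using $\log(1+a)\le a$ and $t(1-t)\le1/4$, we conclude that
\begin{align*}
\log\P^{w,z}(H_v)&\le\lambda h\Big(\frac{m}{w'z'}-\frac{n}{(1-w')(1-z')}\Big)\\
&=-\frac{\lambda h\,d_{w',z'}(v)}{w'(1-w')z'(1-z')}\le-8\lambda hd=-\frac{2\lambda d^2}{|v|}.
\end{align*}

(b) Take $w=z-d_z(v)/(2|v|)$, which is positive because $d_z(v)\le nz$. Then $d_{w,z}(v)\ge d_z(v)/2$ by \eqref{EDpar}, and $\P^z(H_v)\le\P^{w,z}(H_v)$ by Lemma \ref{LChain}(b). Now apply (a).
\end{proof}

\begin{rem}
With $h=\lambda$, the right side of \eqref{EProd} is the square of the bound obtained in the proof of \cite[Proposition 3.3]{EJS}. This improves the leading constant. For $v=(m,n)$ as in the theorems, $(\log\phi)''(\zeta)=0$. Put $\sigma^3=\frac12(\log\phi)'''(\zeta)$, $z=\zeta+s/\sigma$ and $h=\lambda=2s/(3\sigma)$. Expanding $\log\phi$ at $\zeta$ in \eqref{EProd} gives
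\[
\log\P^z(H_v)\le-\tfrac{8}{27}s^3+Cs^4N^{-1/3}\qquad\text{for } 0<s\le cN^{1/3},
\]
where $c,C>0$ depend only on $\delta$. Remark 3.2 of \cite{EJS} has $1/6$ in place of $8/27$ and leaves open whether $1/6$ is sharp. Thus it is not. We do not prove that $8/27$ is sharp.
\end{rem}

\subsection{Proof of the upper bound for exit points}

\begin{proof}[Proof of Theorem \ref{TUB}]
Let $t=\min\{w,z,\zeta\}\in[\kappa,1-\kappa]$ and $k=\lfloor sN^{2/3}\rfloor\ge sN^{2/3}/2$. The event in (a) is $\{Z>k\}$. We may assume that $u=\nu_{b+k}$ exists and that $u<y$, since otherwise the event is empty by Lemma \ref{LExit}. Then $v=y-u=(m-p,n+q)$ with $p,q\ge0$ and $p+q=k$. By \eqref{EDpar} and \eqref{EDpos},
\[
d_t(v)\ge-2N(\zeta-t)+\kappa^2k\ge-4\epsilon_0k+\kappa^2k=\kappa^2k/2 .
\]
Lemma \ref{LExit}, Lemma \ref{LChain}(b), identity \eqref{EShift} and Proposition \ref{PUB}(b) give, in this order,
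\[
\P^{w,z}\{Z>k\}\le\P^{w,z}(H_{u,y})\le\P^t(H_{u,y})=\P^t(H_v)\le\exp\Big\{-\frac{\kappa^6k^3}{32(N+k)^2}\Big\}.
\]
Finally, $k^3/(N+k)^2$ is at least $s^3/32$ if $k\le N$, and at least $N/4$ if $k>N$.
\end{proof}

\subsection{Proof of the lower bound for the first step}

\begin{proof}[Proof of Proposition \ref{PLB}]
Write $v=(m,n)$ and set
\[
\theta=\frac{D^3}{|v|^2}\ge8,\qquad \lambda=\frac{2D}{\kappa|v|}\le\frac\kappa4,\qquad w=z-\lambda,\qquad k=\Big\lceil\frac{6D}{\kappa^3}\Big\rceil\le\frac{7D}{\kappa^3}.
\]
Let $F$ be the event that some path to $v$ that leaves the axes at one of $e_1,\dots,ke_1$ outweighs every path to $v$ whose first step is vertical. Then
\[
H_v\smallsetminus H_{ke_1,v}\subset F\subset H_v .
\]

We first show that $\P^{w,z}(F)\ge1/2$. By \eqref{EDpar}, $d_{w,z}(v)\le D-\lambda\kappa|v|=-D$. Proposition \ref{PUB}(a) then gives
\[
\P^{w,z}(H_v^c)\le e^{-4\theta/\kappa}\le e^{-2}.
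\]
The event $H_{ke_1,v}$ is empty if $k\ge m$. If $k<m$, then \eqref{EDpar} and \eqref{EDpos} give $d_w(v-ke_1)\ge-D-2\lambda|v|+\kappa^2k\ge D$. By Lemma \ref{LChain}(b), \eqref{EShift} and Proposition \ref{PUB}(b),
\[
\P^{w,z}(H_{ke_1,v})\le\P^w(H_{v-ke_1})\le e^{-\theta/4}\le e^{-2}.
\]
Hence $\P^{w,z}(F)\ge1-2e^{-2}\ge1/2$.

The measures $\P^{w,z}$ and $\P^z$ differ only on the horizontal axis, and $F$ involves only the first $k$ weights there. So $\P^{w,z}(F)=\E^{z,z}[\Lambda;F]$, where $\Lambda=\prod_{i=1}^k(w/z)e^{\lambda\omega(i,0)}$. Moreover,
\[
\E^{z,z}[\Lambda^2]=\Big(1+\frac{\lambda^2}{z(z-2\lambda)}\Big)^k\le\exp\{2k\lambda^2/\kappa^2\}\le\exp\{56\kappa^{-7}\theta\}.
\]
By the Cauchy--Schwarz inequality,
\[
\P^z(H_v)\ge\P^z(F)\ge\frac{\P^{w,z}(F)^2}{\E^{z,z}[\Lambda^2]}\ge\frac14\exp\{-56\kappa^{-7}\theta\}\ge\exp\{-57\kappa^{-7}\theta\}.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound for exit points}

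\begin{proof}[Proof of Theorem \ref{TLB}]
Take
\[
c_1=\frac{\kappa^2}{32(K+1)},\qquad N_0=\max\{\epsilon^{-3/2},(16/\kappa^2)^3\}.
\]
Let $t=\zeta+KsN^{-1/3}\in[\kappa,1-\kappa]$ and $k=\lfloor sN^{2/3}\rfloor+1$. The event in (a) is $\{Z\ge k\}$. Since $sN^{2/3}\ge1$ and $m\ge\delta N/2$, we have $k\le2sN^{2/3}\le2c_1N\le m/2$.

Because $y\in V_\nu$, the path $\nu$ takes at least $m$ steps after $\nu_b$. So $u=\nu_{b+k}$ exists, $v=y-u>0$, and $|v|\ge N/2\ge N_0$. By \eqref{EDpar} and \eqref{EDpos},
\[
0\le d_t(v)\le2N(t-\zeta)+k\le2(K+1)sN^{2/3}\le\kappa^2|v|/8 .
\]
Also $2|v|^{2/3}\le\kappa^2|v|/8$, by the choice of $N_0$. Proposition \ref{PLB} therefore applies to $t$ and $v$, with
\[
D^3/|v|^2\le\max\{32(K+1)^3s^3,\,8\}\le Ms^3,\qquad\text{where } M=\max\{32(K+1)^3,\,8\epsilon^{-3}\}.
\]
Together with Lemma \ref{LExit}, Lemma \ref{LChain}(b) and \eqref{EShift}, it gives
\[
\P^{w,z}\{Z\ge k\}\ge\P^{w,z}(H_{u,y})\ge\P^t(H_{u,y})=\P^t(H_v)\ge\exp\{-57\kappa^{-7}Ms^3\}.\qedhere
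\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS}
M.~Bal\'azs, E.~Cator and T.~Sepp\"al\"ainen.
Cube root fluctuations for the corner growth model associated to the exclusion process.
\emph{Electron. J. Probab.} 11 (2006), 1094--1132.

\bibitem{BS}
M.~Bal\'azs and T.~Sepp\"al\"ainen.
Order of current variance and diffusivity in the asymmetric simple exclusion process.
\emph{Ann. of Math.} 171 (2010), 1237--1265.

\bibitem{Bha}
M.~Bhatia.
Moderate deviation and exit time estimates for stationary last passage percolation.
\emph{J. Stat. Phys.} 181 (2020). arXiv:2004.12987.

\bibitem{CG}
E.~Cator and P.~Groeneboom.
Second class particles and cube root asymptotics for Hammersley's process.
\emph{Ann. Probab.} 34 (2006), 1273--1295.

\bibitem{EJS20}
E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen.
Right-tail moderate deviations in the exponential last-passage percolation.
arXiv:2004.04285.

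\bibitem{EJS}
E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen.
Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique.
\emph{Probab. Math. Phys.} 4 (2023), no.~3. arXiv:2105.09402.

\bibitem{FF}
P.~A.~Ferrari and L.~R.~G.~Fontes.
Shock fluctuations in the asymmetric simple exclusion process.
\emph{Probab. Theory Related Fields} 99 (1994), 305--319.

\bibitem{FMP}
P.~A.~Ferrari, J.~B.~Martin and L.~P.~R.~Pimentel.
A phase transition for competition interfaces.
\emph{Ann. Appl. Probab.} 19 (2009), 281--317.

\bibitem{LS}
B.~Landon and P.~Sosoe.
Upper tail bounds for stationary KPZ models.
arXiv:2208.01507.

\bibitem{Rai}
E.~M.~Rains.
A mean identity for longest increasing subsequence problems.
arXiv:math/0004082.

\bibitem{Sep}
T.~Sepp\"al\"ainen.
The corner growth model with exponential weights.
In \emph{Random Growth Models}, Proc. Sympos. Appl. Math. 75, Amer. Math. Soc., 2018. arXiv:1709.05771.

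\bibitem{SS}
T.~Sepp\"al\"ainen and X.~Shen.
Coalescence estimates for the corner growth model with exponential weights.
\emph{Electron. J. Probab.} 25 (2020). Corrected version: arXiv:1911.03792.

\end{thebibliography}

\end{document}
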